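\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Contagious Sets in Expanders via Hall's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that some vertices of a graph are active at the outset, and that any vertex with two active neighbors becomes active too. The initial set is \emph{contagious} if activation reaches every vertex, and $m(G,2)$ is the least size of such a set.

Coja-Oghlan, Feige, Krivelevich and Reichman showed that $m(G,2)=O(n/l^2)$ for $(n,d,\lambda)$-graphs with $\lambda\le d/\sqrt l$. More precisely, a random set of density $O(l^{-2})$ is likely to activate the graph within $O(\log_l\log n+\log\log d)$ generations. Their proof relies on a theorem about embedding nearly spanning trees in expanders.

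We give a short elementary proof of the whole statement, with explicit constants. No tree is embedded, and the only result we quote is Hall's marriage theorem. A separate argument, given in an appendix, reaches denser graphs than the original proof does.
\end{abstract}

\section{Introduction}

Bootstrap percolation is a basic threshold model for the spread of activity in a network, going back to Chalupa, Leath and Reich~\cite{CLR}. It runs on an undirected graph $G=(V,E)$, starting from a set $A_0\subseteq V$ of \emph{seeds}. With threshold two, the only case treated here, the vertices that are active after $t\ge1$ generations form the set
$$A_t=A_{t-1}\cup\{v:\ v\mbox{ has at least two neighbors in }A_{t-1}\}.$$

\begin{definition}
The set $A_0$ is \emph{contagious} if $A_t=V$ for some $t$, and the first such $t$ is its \emph{number of generations}. We write $m(G,2)$ for the size of a smallest contagious set.
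\end{definition}

\subsection{Contagious sets in spectral expanders: motivation}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$. A $d$-regular graph may need $\frac{2n}{d+1}$ seeds, as a disjoint union of cliques shows. The main theorem of Coja-Oghlan, Feige, Krivelevich and Reichman~\cite[Theorem 1]{CFKR} says that $O(n/d^2)$ seeds suffice when $\lambda=O(\sqrt d)$, and that $O(n/l^2)$ suffice when $\lambda\le d/\sqrt l$.

Their proof analyzes the process on a regular tree, and then finds a copy of that tree rooted at each vertex of $G$. The second step is the deep one. It invokes the embedding theorem of Balogh, Csaba, Pei and Samotij~\cite{BCPS}, which in turn rests on a theorem of Haxell~\cite{Haxell}. Our aim is a proof that needs none of this machinery.

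\subsection{Our results}

As in the \emph{random-parallel} algorithm of~\cite{CFKR}, each vertex is made a seed independently with probability $p$. Throughout the paper,
$$T=\lceil\log\log l\rceil+\lceil2\log_l(8\ln n)\rceil+1.$$
We prove the theorem of~\cite{CFKR} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le d/\sqrt l$, where $l\ge100$ and $l^T\le n$. For $p=36/l^2$, with probability at least $1-1/n$ the seeds activate all of $G$ within $T=O(\log_l\log n+\log\log d)$ generations. Moreover, $m(G,2)\le72n/l^2$. In particular, $\lambda=O(\sqrt d)$ gives $m(G,2)=O(n/d^2)$.
\end{theorem}

The inequality $l^T\le n$ makes explicit the standing convention of~\cite[Section 2]{CFKR}, that $d$ is constant or grows at a limited rate with $n$. Some such convention is unavoidable: a complete graph has $\lambda=1$ and $n/d^2=o(1)$, yet it needs two seeds. The proof in~\cite{CFKR} requires the same inequality, up to the constants in $l$ and $T$, because a complete tree of branching $\Omega(l)$ and depth $\Omega(T)$ has to fit into $G$. Since $l^T\le64\,l^{\log\log l+3}\ln^2n$, the inequality holds for all $l\le n^{1/\log\log n}$ once $n$ is large.

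For denser graphs, where there is no room for the tree, we add the following supplement. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:dense}
Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le d/\sqrt l$, where $n$ is sufficiently large and $2^{10}\le l\le\sqrt n/\log^2n$. For $p=128/l^2$, with probability at least $1-1/n$ the seeds activate all of $G$ within $T+1$ generations. Moreover, $m(G,2)\le256n/l^2$.
\end{theorem}

This comes within a factor $O(\log^2n)$ of the natural limit $l=O(\sqrt n)$. For $l>\sqrt n/\log^2n$ we obtain only $m(G,2)=O(\log^4n)$, by decreasing $l$.

\subsection{Overview of proof techniques}

The obstacle to a direct recursion is that the neighbors of a vertex are not activated independently. We get around it by strengthening the induction hypothesis from single vertices to sets: \emph{on every small set $X$, the set $A_t$ contains a random subset of $X$ whose elements are chosen independently with probability $p_t$.}

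Small sets expand by a factor of $l/2$, so Hall's theorem assigns about $l/2$ neighbors to each vertex of $X$, with no neighbor assigned twice. We apply the hypothesis for time $t$ to the set of assigned neighbors. Different vertices of $X$ then depend on disjoint groups of independent events, and this is the hypothesis for time $t+1$.

In an embedded tree each level must avoid all earlier levels. Our successive sets may overlap freely, since they refer to different generations. Each step is therefore a single matching problem, which needs neither a record of the vertices already used nor any provision for later steps.

The numbers $p_t$ obey the usual recursion for a tree. After a change of variable, one inequality, $z_{t+1}\ge\min\{z_t^2,\beta z_t\}$ with $\beta=\Theta(l)$, describes the whole process. The squaring accounts for the term $\log\log d$, and the factor $\beta$ for the term $\log_l\log n$.

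\subsection{Related work}

The closest work is~\cite{CFKR}, to which the theorem and the comparison with a regular tree are due. Its authors also mention, without details, that their bounds for large girth carry over to graphs in which small sets expand. The recursion for regular trees, and their critical probability $(1+o(1))/(2d^2)$, appear in~\cite{CLR} and in Balogh, Peres and Pete~\cite{BPP}. For binomial random graphs, random seeds were studied by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}, and optimally chosen seeds by Feige, Krivelevich and Reichman~\cite{FKR}. We know of no earlier proof of Theorem~\ref{thm:main} other than that of~\cite{CFKR}.

Our tools are standard. The expansion estimate is Tanner's~\cite{Tanner}. Finding disjoint stars by Hall's theorem is a common way to attach the leaves of a tree, see for example~\cite{JKS}. Friedman and Pippenger~\cite{FP} found trees in finite expanders, and Benjamini and Schramm~\cite{BS} did so in infinite ones, by a flow argument akin to our matching step. Our contribution is the observation that unrelated matchings, one per generation, already supply all the independence that is needed.

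The appendix uses binary witnesses in which vertices may repeat. Witnesses of this kind, of bounded depth, occur in~\cite[Section 5]{CFKR}. Gunderson, Koch and Przykucki~\cite{GKP} applied Janson's inequality to bound the time of a related process on edges. Our Gaussian estimate is a form of the standard fact that a linear contraction induces a contraction on each Gaussian chaos~\cite{JansonBook}.

\section{Preliminaries and notation}

From now on $G=(V,E)$ is an $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda\le d/\sqrt l$, where $100\le l\le n$. Its adjacency matrix is $A_G$. We use $\log$ for the binary logarithm and $\ln$ for the natural one. For $X\subseteq V$, let $\deg_X(v)$ count the neighbors of $v$ in $X$, and let $N(X)=\{v:\deg_X(v)>0\}$. Note that $N(X)$ may intersect $X$.

Hall's theorem~\cite{Hall} states that a finite list of finite sets has a system of distinct representatives provided that, for every $k$, any $k$ sets on the list together contain at least $k$ elements.

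\begin{lemma}\label{lem:stars}
If $X\subseteq V$ and $|X|\le n/l$, then there are pairwise disjoint sets $D_v\subseteq N(v)$, $v\in X$, each of size $\lfloor l/2\rfloor$. In particular, $d\ge\lfloor l/2\rfloor$.
\end{lemma}

\begin{proof}
Let $\emptyset\ne Y\subseteq X$. Splitting the indicator vector ${\bf 1}_Y$ into a constant vector and a vector orthogonal to the constants, we get
$$\sum_v\deg_Y(v)^2=\|A_G{\bf 1}_Y\|^2\le\frac{d^2|Y|^2}{n}+\lambda^2|Y|\le\frac{2d^2|Y|}{l}.$$
By the Cauchy--Schwarz inequality,
$$(d|Y|)^2=\Big(\sum_{v\in N(Y)}\deg_Y(v)\Big)^2\le|N(Y)|\cdot\frac{2d^2|Y|}{l},$$
so $|N(Y)|\ge l|Y|/2$. Hence Hall's theorem applies to the list consisting of $\lfloor l/2\rfloor$ copies of $N(v)$ for each $v\in X$. Let $D_v$ consist of the representatives of the copies belonging to $v$.
\end{proof}

\section{Bounds for $m(G,2)$ from Hall's theorem}

Put $b=\lfloor l/2\rfloor-1$, and define
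$$p_0=p,\qquad p_{t+1}=\Pr\big({\rm Bin}(b+1,p_t)\ge2\big).$$

\begin{lemma}\label{lem:independent}
Let $t\ge0$ and let $X\subseteq V$ satisfy $|X|\le n/l^t$. Then there are mutually independent events $E_v$, $v\in X$, each of probability $p_t$, such that $E_v$ implies $v\in A_t$.
\end{lemma}

\begin{proof}
For $t=0$, let $E_v$ be the event that $v$ is a seed. Assume the statement for $t$, and let $|X|\le n/l^{t+1}$. Take the sets $D_v$ of Lemma~\ref{lem:stars}. Their union $Y$ has at most $l|X|\le n/l^t$ vertices, so there are mutually independent events $F_u$, $u\in Y$, each of probability $p_t$, such that $F_u$ implies $u\in A_t$.

Let $E_v$ be the event that $F_u$ holds for at least two of the $b+1$ vertices $u\in D_v$. It has probability $p_{t+1}$, and it implies $v\in A_{t+1}$. The events $E_v$ are mutually independent because the sets $D_v$ are disjoint.
\end{proof}

To see how fast $p_t$ approaches $1$, we use a simple fact about sequences.

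\begin{lemma}\label{lem:growth}
Let $\sqrt l\le\beta\le l$. If $z_0\ge2$ and $z_{t+1}\ge\min\{z_t^2,\beta z_t\}$ for all $t$, then $z_T\ge8\beta^2\ln n$.
\end{lemma}

\begin{proof}
By induction $z_t\ge\min\{2^{2^t},\beta\}$, so $z_t\ge\beta$ from time $\lceil\log\log l\rceil$ onwards. Each later step multiplies $z_t$ by at least $\beta\ge\sqrt l$. One such step brings it to at least $\beta^2$, and the remaining $\lceil2\log_l(8\ln n)\rceil$ steps gain a factor of at least $8\ln n$.
\end{proof}

These lemmas yield Theorem~\ref{thm:main}.

\begin{proof}
Write $1-p_t=e^{-a_t}$, so that $p_t\le a_t$. The definition of $p_{t+1}$ reads $1-p_{t+1}=(1-p_t)^b(1+bp_t)$. Taking logarithms and setting $y=ba_t$, we obtain
$$a_{t+1}\ge y-\ln(1+y)=\int_0^y\frac{u\,du}{1+u}\ge\frac{y^2}{2(1+y)}\ge\frac14\min\{y^2,y\}.$$
In terms of $\beta=b/4$ and $z_t=4\beta^2a_t=\beta y$, this says that $z_{t+1}\ge\min\{z_t^2,\beta z_t\}$. As $l\ge100$ we have $b\ge0.48\,l$. Hence $\sqrt l\le\beta\le l$ and $z_0\ge b^2p/4\ge9\cdot0.48^2>2$. Lemma~\ref{lem:growth} now gives $a_T\ge2\ln n$.

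Since $l^T\le n$, Lemma~\ref{lem:independent} applies at time $T$ to each singleton $\{v\}$, and so
$$\Pr(v\notin A_T)\le e^{-a_T}\le n^{-2}.$$
By the union bound, $A_T=V$ with probability at least $1-1/n$. Lemma~\ref{lem:stars} shows that $l=O(d)$, whence $T=O(\log_l\log n+\log\log d)$.

By Markov's inequality, $|A_0|\le2pn$ with probability at least $1/2$. Thus some contagious set has at most $2pn=72n/l^2$ vertices. Finally, if $\lambda\le C\sqrt d$ for a constant $C$, take $l=d/C^2$. (Should this be less than $100$, then $d$ is bounded and $m(G,2)\le n=O(n/d^2)$.)
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCPS} J. Balogh, B. Csaba, M. Pei and W. Samotij. Large bounded degree trees in expanding graphs. \emph{Electronic Journal of Combinatorics} 17, R6, 2010.

\bibitem{BPP} J. Balogh, Y. Peres and G. Pete. Bootstrap percolation on infinite trees and non-amenable groups. \emph{Combinatorics, Probability and Computing} 15:715--730, 2006.

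\bibitem{BS} I. Benjamini and O. Schramm. Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant. \emph{Geometric and Functional Analysis} 7:403--419, 1997.

\bibitem{CLR} J. Chalupa, P. L. Leath and G. R. Reich. Bootstrap percolation on a Bethe lattice. \emph{Journal of Physics C} 12:L31--L35, 1979.

\bibitem{CFKR} A. Coja-Oghlan, U. Feige, M. Krivelevich and D. Reichman. Contagious sets in expanders. arXiv:1306.2465, 2013.

\bibitem{FKR} U. Feige, M. Krivelevich and D. Reichman. Contagious sets in random graphs. \emph{Annals of Applied Probability} 27:2675--2697, 2017.

\bibitem{FP} J. Friedman and N. Pippenger. Expanding graphs contain all small trees. \emph{Combinatorica} 7:71--76, 1987.

\bibitem{GKP} K. Gunderson, S. Koch and M. Przykucki. The time of graph bootstrap percolation. \emph{Random Structures and Algorithms} 51, 2017. arXiv:1503.01454.

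\bibitem{Hall} P. Hall. On representatives of subsets. \emph{Journal of the London Mathematical Society} 10:26--30, 1935.

\bibitem{Haxell} P. E. Haxell. Tree embeddings. \emph{Journal of Graph Theory} 36:121--130, 2001.

\bibitem{Janson} S. Janson. Poisson approximation for large deviations. \emph{Random Structures and Algorithms} 1:221--229, 1990.

\bibitem{JansonBook} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{JLTV} S. Janson, T. {\L}uczak, T. Turova and T. Vallier. Bootstrap percolation on the random graph $G_{n,p}$. \emph{Annals of Applied Probability} 22:1989--2047, 2012.

\bibitem{JKS} D. Johannsen, M. Krivelevich and W. Samotij. Expanders are universal for the class of all spanning trees. arXiv:1108.4647, 2011.

\bibitem{Tanner} R. M. Tanner. Explicit concentrators from generalized $N$-gons. \emph{SIAM Journal on Algebraic and Discrete Methods} 5:287--293, 1984.

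\end{thebibliography}

\appendix
\section{Contagious sets in denser expanders}

This appendix proves the supplementary Theorem~\ref{thm:dense}, replacing exact independence by a second moment estimate.

We need Janson's inequality~\cite{Janson} in the following form. Let $S_1,S_2,\dots$ be a finite list of nonempty subsets of $V$, with weights $c_i>0$. Put
$$\mu=\sum_ic_i\,p^{|S_i|},\qquad\Delta=\sum_{(i,j):\,S_i\cap S_j\ne\emptyset}c_ic_j\,p^{|S_i\cup S_j|},$$
where the second sum is over ordered pairs and includes $i=j$. Then the probability that $A_0$ contains no $S_i$ is at most $e^{-\mu^2/(2\Delta)}$. (The usual statement has unit weights. The weighted one follows by repeating sets, scaling, and continuity.)

Given a random set $W\subseteq V$, an independent copy $W'$ of it, and $x>0$, define
$$\Phi(W,x)=\E(1+x)^{|W\cap W'|}=\sum_{S\subseteq V}x^{|S|}\Pr(S\subseteq W)^2.$$
Let every vertex of $W$ independently choose a uniformly random pair of distinct neighbors, and let $W^+$ be the set of all chosen vertices.

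\begin{lemma}\label{lem:step}
If $W$ always has at most $k$ vertices, then
$$\Phi(W^+,x)\le e^{16k^2x/n}\,\Phi\Big(W,\frac{16x}{l}+\frac{32x^2}{l^2}\Big).$$
\end{lemma}

\begin{proof}
Let $P=A_G/d$, and consider the polynomial $H(y)=\E\prod_{w\in W}(1+y_w)^2$ in the variables $y=(y_w)_{w\in V}$. Write $\preceq$ for coefficientwise comparison. The pair $u,u'$ chosen by a fixed vertex $w$ satisfies
$$\E(1+y_u)(1+y_{u'})\preceq1+2(Py)_w+\frac{d}{d-1}(Py)_w^2\preceq\big(1+2(Py)_w\big)^2.$$
Repeating a factor $1+y_u$ can only increase coefficients, so
$$\sum_S\Pr(S\subseteq W^+)\prod_{u\in S}y_u=\E\prod_{u\in W^+}(1+y_u)\preceq H(2Py).$$
Let $\gamma$ and the coordinates of $g,g'\in\mathbb C^V$ be independent standard complex Gaussians. Recall that $\E\gamma^i\bar\gamma^j$ equals $i!$ if $i=j$, and $0$ otherwise. Distinct monomials in $g$ are therefore orthogonal, and the last display gives
\begin{equation}\label{eq:first}
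\Phi(W^+,x)\le\E|H(2\sqrt x\,Pg)|^2.
\end{equation}

Put $s=4x/l$ and $\rho=4x/n$, and let $J$ be the all-ones matrix. As $\lambda\le d/\sqrt l$, the matrix $Q=sI+\rho J-4xP^2$ is positive semidefinite. The Gaussian vectors $2\sqrt x\,Pg+Q^{1/2}g'$ and $\sqrt s\,g+\sqrt\rho\,\gamma{\bf 1}$ both have covariance $sI+\rho J$, and so they have the same distribution. Nonconstant monomials in $g'$ have mean zero, so $H(y)=\E H(y+Q^{1/2}g')$ for every fixed $y$. By Jensen's inequality,
\begin{equation}\label{eq:second}
\E|H(2\sqrt x\,Pg)|^2\le\E|H(\sqrt s\,g+\sqrt\rho\,\gamma{\bf 1})|^2.
\end{equation}

Write $c=1+\sqrt\rho\,\gamma$. Expanding $|H|^2=H\overline H$ and averaging over the independent coordinates of $g$, we find that the right-hand side of~(\ref{eq:second}) equals
$$\E\Big[c^{\,2|W\setminus W'|}\;\bar c^{\,2|W'\setminus W|}\,\big(|c|^4+4s|c|^2+2s^2\big)^{|W\cap W'|}\Big].$$
For fixed $W$ and $W'$, the bracket is a combination of monomials $c^i\bar c^j$ with $i,j\le2k$. Its coefficients are nonnegative and sum to $(1+4s+2s^2)^{|W\cap W'|}$. Each of these monomials satisfies
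$$\E\,c^i\bar c^j=\sum_{h\ge0}\binom ih\binom jh\,h!\,\rho^h\le e^{ij\rho}\le e^{4k^2\rho}.$$
Together with~(\ref{eq:first}) and~(\ref{eq:second}), this shows that $\Phi(W^+,x)\le e^{4k^2\rho}\,\Phi(W,4s+2s^2)$, which is the claim.
\end{proof}

Iterating the lemma leads to Theorem~\ref{thm:dense}.

\begin{proof}
Fix a vertex $v$. Let $W_0=\{v\}$ and $W_{t+1}=W_t^+$, so that $1\le|W_t|\le2^t$, and put $K=T+1$. If some possible sequence $W_0,\dots,W_K$ has $W_K\subseteq A_0$, then $W_{K-t}\subseteq A_t$ for all $t\le K$, and hence $v\in A_K$. Apply Janson's inequality to the possible values $S$ of $W_K$, with weights $\Pr(W_K=S)\,p^{-|S|}$. Here $\mu=1$ and
$$\Delta=\E\big[p^{-|W_K\cap W_K'|}\,{\bf 1}_{W_K\cap W_K'\ne\emptyset}\big]\le\Phi(W_K,1/p)-1.$$

Define $x_0=1/p$ and $x_{t+1}=16x_t/l+32x_t^2/l^2$. Put $\beta=l/32\ge\sqrt l\ge32$ and $z_t=16\beta^2/x_t$. Then $z_0=2$, and bounding $x_{t+1}$ by twice the larger of its two terms gives $z_{t+1}\ge\min\{z_t^2,\beta z_t\}$. Thus $x_t\le1/p$ for all $t$. Lemma~\ref{lem:growth}, followed by one more step, gives $z_K\ge8\beta^3\ln n$, so $x_K\le1/(16\ln n)$.

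Since $\Phi(W_0,x)=1+x$, applying Lemma~\ref{lem:step} $K$ times yields
$$\ln\Phi(W_K,1/p)\le x_K+\frac{16}{pn}\sum_{t<K}4^t\le\frac1{16\ln n}+\frac{6\cdot4^K}{pn}.$$
The bounds on $l$ give $pn\ge128\log^4n$ and
$$4^K\le256\,(\log l)^2\,(8\ln n)^{4/\log l}=O(\log^{2.4}n).$$
For large $n$ it follows that $\ln\Phi(W_K,1/p)\le1/(8\ln n)$, and so $\Delta\le1/(4\ln n)$. Therefore $\Pr(v\notin A_K)\le n^{-2}$. The union bound and Markov's inequality finish the proof, exactly as for Theorem~\ref{thm:main}.
\end{proof}

\end{document}
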